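\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{theo}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{remark}[lem]{Remark}
\numberwithin{equation}{section}
\parskip=\medskipamount

\newcommand{\C}{{\mathbb C}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\af}{{\mathfrak a}}
\newcommand{\mf}{{\mathfrak m}}
\newcommand{\uf}{{\mathfrak u}}
\newcommand{\pf}{{\mathfrak p}}
\newcommand{\fS}{{\mathfrak S}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\bs}{\backslash}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\geo}{\mathrm{geo}}
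\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\FP}{\operatorname{FP}}
\newcommand{\Mat}{\operatorname{Mat}}

\begin{document}

\title[Approximation of $L^2$-analytic torsion]
{A short proof of the approximation of $L^2$-analytic torsion for congruence
quotients of $\SL(n,\R)/\SO(n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Matz and M\"uller proved that, for strongly acyclic coefficients, the logarithm
of the regularized analytic torsion of $\Gamma(N)\bs\SL(n,\R)/\SO(n)$ per unit
volume tends to the $L^2$-torsion as $N\to\infty$. We give a short proof of this
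theorem. The regularized heat traces of all levels are values of one tempered
distribution on the space of $n\times n$ matrices, and the level enters only as
a dilation of the test function. Uniformity in $N$ then follows from positivity
and polynomial interpolation. The spectral side of the trace formula is not
used, and the proof yields a power saving.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The analytic torsion of Ray and Singer \cite{RS} is attached to a flat Hermitian
vector bundle over a closed Riemannian manifold $X$. In terms of the zeta
functions $\zeta_p$ of the Laplacians on $p$-forms it is given by
$\log T_X=\frac12\sum_p(-1)^pp\,\zeta_p'(0)$. Suppose that $X$ is a quotient of
a symmetric space $\widetilde X=G/K$ of non-compact type and that the bundle
comes from a strongly acyclic representation $\tau$ of $G$. Bergeron and
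Venkatesh \cite[Theorem 4.5]{BV} showed that $\log T_{X_i}(\tau)/\vol(X_i)$
tends to the $L^2$-torsion $t^{(2)}_{\widetilde X}(\tau)$ along coverings
$X_i\to X$ whose injectivity radius tends to infinity. They deduced exponential
growth of torsion in the cohomology of certain cocompact arithmetic groups.

Matz and M\"uller \cite{MM1}, \cite{MM2} carried the limit formula over to the
non-compact manifolds
\[
X_n(N)=\Gamma(N)\bs\widetilde X_n,\qquad \widetilde X_n=\SL(n,\R)/\SO(n),
\qquad N\ge3,
\]
where $\Gamma(N)$ is the kernel of $\SL(n,\Z)\to\SL(n,\Z/N\Z)$. We recall their
definitions. Put $d=\dim\widetilde X_n$. As in \cite[\S3]{MM2}, $\tau$ denotes
an irreducible finite dimensional complex representation of $\SL(n,\R)$. Its
twist by the Cartan involution is $\tau_\theta$. Let $\Delta_{p,N}(\tau)$ be the
Laplacian on $p$-forms on $X_n(N)$ with values in the flat bundle of $\tau$,
equipped with its admissible metric. Let $h_t^{\tau,p}\in C^\infty(\SL(n,\R))$
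be the pointwise trace of the corresponding heat kernel on $\widetilde X_n$. Let
$K(N)$ be the closure of $\Gamma(N)$ in $\SL(n,\A_f)$ and
$\chi_{K(N)}=\mathbf 1_{K(N)}/\vol(K(N))$. The regularized heat trace is
\begin{equation}\label{regtrace}
\Tr_{\reg}\bigl(e^{-t\Delta_{p,N}(\tau)}\bigr)
=J_{\geo}\bigl(h_t^{\tau,p}\otimes\chi_{K(N)}\bigr),
\end{equation}
where $J_{\geo}$ is the geometric side of Arthur's trace formula for $\SL(n)$.
For each fixed $N$ it has an expansion
\begin{equation}\label{fixed-level}
\Tr_{\reg}\bigl(e^{-t\Delta_{p,N}(\tau)}\bigr)\sim
\sum_{j\ge0}t^{(j-d)/2}\,c_{j,N}(\log t),\qquad t\to0,
\end{equation}
with polynomials $c_{j,N}$ \cite[Theorem 1.1]{MM1}. If $\tau\ncong\tau_\theta$,
it decays exponentially as $t\to\infty$; this will be proved anew below. Its
Mellin transform is therefore meromorphic on $\C$, and one sets
\begin{equation}\label{torsion}
\log T_{X_n(N)}(\tau)=\frac12\sum_{p=0}^d(-1)^pp\,
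\FP_{s=0}\left(\frac1{s\Gamma(s)}\int_0^\infty
\Tr_{\reg}\bigl(e^{-t\Delta_{p,N}(\tau)}\bigr)t^{s-1}dt\right).
\end{equation}
Here $\FP_{s=0}$ is the constant Laurent coefficient at $0$. The number
$t^{(2)}_{\widetilde X_n}(\tau)$ is given by the same formula with
$h_t^{\tau,p}(1)$ in place of the regularized trace.

The subject of this paper is the following result.

\begin{theo}\label{theo-main}
Let $n\ge2$ and $\tau\ncong\tau_\theta$. There is $\varepsilon>0$ such that
\[
\frac{\log T_{X_n(N)}(\tau)}{\vol(X_n(N))}
=t^{(2)}_{\widetilde X_n}(\tau)+O(N^{-\varepsilon})
\]
as $N\to\infty$. The limit $t^{(2)}_{\widetilde X_n}(\tau)$ is positive for
$n=3,4$ and zero for $n>4$.
\end{theo}

With $o(1)$ as the error term, this is \cite[Theorem 1.1]{MM2}. The proof given
there controls large times by the refined spectral expansion of the trace
formula. It needs estimates, uniform in the level, for logarithmic derivatives
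of intertwining operators and of Rankin--Selberg $L$-functions, and the
polynomial boundedness of the discrete spectra of all Levi subgroups \cite{FLM}.
For small times it needs the fine geometric expansion at level $N$, with bounds
for its global coefficients and for $p$-adic weighted orbital integrals. It ends
with a comparison of $\GL(n)$ and $\SL(n)$. The extension to other groups in
\cite{MM3} uses the same two expansions. So does the work of Berland
\cite{Be1}, \cite{Be2}, who obtains the error term $O(N^{-(n-1)}(\log N)^a)$
when the spectral gap of $\tau$ is large enough. Our error term is weaker, but
holds for every $\tau\ncong\tau_\theta$.

The proof below uses none of these estimates. It has three steps.

(1) Write the elements of $\Gamma(N)$ as $1+N\xi$ with $\xi\in\Mat_n(\Z)$. The
regularized trace per unit volume then becomes $J(f_t(N\,\cdot))$, where $J$ is
a distribution and $f_t$ a Schwartz function on $\Mat_n(\R)$, both independent
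of $N$. By comparing lattice points along rays we show that
$J(\phi(\lambda\,\cdot))=\phi(0)+O(\lambda^{-1/2})$ for every Schwartz function
$\phi$.

(2) Up to a small error, $J(f_t(N\,\cdot))$ is a fixed linear combination of $n$
integrals of the pointwise heat trace of $X_n(N)$ over compact subsets. This
comes from interpolation in the truncation parameter. The pointwise trace is
non-negative and decays at the rate of the spectral gap, which gives exponential
decay in $t$ uniformly in $N$.

(3) For small $t$, the essential part of $J(f_t(N\,\cdot))$ is a polynomial of
degree $d$ in $1/N$ whose coefficients depend only on $N/\sqrt t$. By
interpolation in the level, the existence of \eqref{fixed-level} at $d+1$ levels
implies an expansion which is uniform in $N$.

From \cite{MM1} we take only the existence of \eqref{fixed-level}, which is
needed to define the torsion and says nothing about the dependence on $N$. The
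other inputs are Arthur's decomposition of the truncated kernel, the
polynomiality of its integral, standard small time properties of heat kernels,
and two results of \cite{BV} which \cite{MM2} quotes as well: the spectral gap
and the sign of $t^{(2)}_{\widetilde X_n}(\tau)$.

Several ingredients have a history. The distribution $J$ is that of Chaudouard's
trace formula for Lie algebras \cite{Ch}, and Matz \cite{Ma} applied it to
dilated test functions in order to construct zeta functions. The scaling
$g\mapsto1+s(g-1)$ occurs in \cite{MM1} in the study of weight functions.
Recovering a polynomial in the truncation parameter from sharply truncated
integrals is a device of Arthur \cite{Ar2}; see \cite[\S3]{FLM} for its use with
varying level. Step (2) combines it with the large time argument of \cite{BV}
for compact quotients.

Sections \ref{sec-prel} and \ref{sec-heat} contain the facts we need about
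truncation and heat kernels. Step (1) occupies sections \ref{sec-geo} and
\ref{sec-trunc}. Steps (2) and (3) are carried out in sections \ref{sec-large}
and \ref{sec-small}, and section \ref{sec-proof} completes the proof.

\section{Preliminaries}\label{sec-prel}

Put $G=\SL(n,\R)$, $K=\SO(n)$, $\Gamma=\SL(n,\Z)$ and $V=\Mat_n(\R)$. Integrals
over $\Gamma\bs G$ refer to the invariant probability measure. We give $V$ the
Hilbert--Schmidt norm, and its Schwartz space $\cS(V)$ the norms
\[
\|\phi\|_m=\max_{|\nu|\le m}\,\sup_{Y\in V}\,(1+\|Y\|)^m|\partial^\nu\phi(Y)|,
\qquad m\in\N.
\]
Implied constants may depend on $n$, $\tau$ and the order of the norm under
consideration. They never depend on $\phi$, $N$, $t$, or the parameters $T$ and
$\lambda$ introduced below.

Let $\af$ be the space of diagonal matrices of trace zero and $U_0$ the group of
unipotent upper triangular matrices. Define $H(x)\in\af$ by $x\in U_0e^{H(x)}K$.
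For $0<i<n$ put
\[
\alpha_i(H)=H_i-H_{i+1},\qquad \varpi_i(H)=H_1+\dots+H_i .
\]
With $\varpi_0=\varpi_n=0$ we have
$\alpha_i=2\varpi_i-\varpi_{i-1}-\varpi_{i+1}$, and each $\varpi_i$ is a
non-negative combination of the $\alpha_j$. Let $Z\in\af$ be given by
$\alpha_i(Z)=1$ for all $i$, so that $\varpi_i(Z)=i(n-i)/2$. In the coordinates
$x=ue^Hk$ the Haar measure is a multiple of
$e^{-2\sum_i\varpi_i(H)}du\,dH\,dk$.

The letters $P,Q,R$ denote standard parabolic subgroups of $G$. Such a group $P$
is determined by the set $I_P\subset\{1,\dots,n-1\}$ of indices at which its
diagonal blocks end. Let $\mf_P\subset V$ be the space of all block diagonal
matrices and $\uf_P$ that of the strictly block upper triangular ones, with
Lebesgue measure. Put $U_P=1+\uf_P$, $M_P=G\cap\mf_P$ and
$\Gamma_P=\Gamma\cap P$. For $H\in\af$ let $H_P$ be obtained by averaging the
entries of $H$ over each block. Let $\widehat\tau_P$ be the characteristic
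function of $\{H:\varpi_i(H)>0\text{ for all }i\in I_P\}$.

For $\phi\in\cS(V)$, $x\in G$ and a real number $T$ put
\begin{align}
k_P(x,\phi)&=\sum_{\xi\in\mf_P(\Z)}\int_{\uf_P}
\phi\bigl(x^{-1}(\xi+W)x\bigr)\,dW,\label{kP}\\
k^T(x,\phi)&=\sum_P(-1)^{|I_P|}\sum_{\gamma\in\Gamma_P\bs\Gamma}
\widehat\tau_P\bigl(H(\gamma x)-TZ\bigr)\,k_P(\gamma x,\phi).\label{kT}
\end{align}
The function $k_P(\cdot,\phi)$ is left invariant under $\Gamma_PU_P$. There is
$T_1\ge1$, depending only on $n$, such that for $T\ge T_1$ the integral
\[
J^T(\phi)=\int_{\Gamma\bs G}k^T(x,\phi)\,dx
\]
converges absolutely and is a polynomial in $T$ of degree less than $n$. This is
\cite[Th\'eor\`emes 3.1 and 4.2]{Ch} for $\GL(n)$, the test function
$\phi\otimes\mathbf 1_{\Mat_n(\widehat\Z)}$ and the truncation parameter $TZ$.
We denote the value of this polynomial at $T=0$ by $J(\phi)$.

Next we recall Arthur's decomposition of \eqref{kT}. By reduction theory there
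are a compact set $\omega\subset U_0$ and $c_0>0$ such that $G=\Gamma_Q\fS_Q$
for all $Q$, where
\[
\fS_Q=\{ue^Hk: u\in\omega,\ k\in K,\ \alpha_i(H)>-c_0\text{ for }i\notin I_Q\}.
\]
Let $\fS_Q(T)$ be the subset on which
\begin{equation}\label{siegelT}
\varpi_i(H-H_Q)\le T\varpi_i(Z-Z_Q)\quad\text{for all }i,
\end{equation}
and let $F_Q^T$ be the characteristic function of $\Gamma_Q\fS_Q(T)$. The set
$\fS_G(T)$ is relatively compact. For $Q\subset R$ let $\sigma_Q^R$ be the
characteristic function of the set of $H\in\af$ with
\[
\alpha_i(H_Q)>0\quad(i\in I_Q\setminus I_R),\qquad
\alpha_i(H_Q)\le0<\varpi_i(H_Q)\quad(i\in I_R).
\]
After enlarging $T_1$, we have for $T\ge T_1$
\begin{equation}\label{arthur}
k^T(x,\phi)=F_G^T(x)k_G(x,\phi)+\sum_{Q\subsetneq R}\,
\sum_{\gamma\in\Gamma_Q\bs\Gamma}F_Q^T(\gamma x)\,
\sigma_Q^R\bigl(H(\gamma x)-TZ\bigr)\,k_{Q,R}(\gamma x,\phi),
\end{equation}
where $k_{Q,R}=\sum_{Q\subset P\subset R}(-1)^{|I_P|}k_P$. This identity is
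combinatorial and uses only the $\Gamma_P$-invariance of $k_P$. It follows from
\cite[Lemmas 6.1 and 6.4]{Ar1}; see \cite[\S7]{Ar1} or \cite[\S8]{Ar3}.

We write
\[
I^T(\phi)=\int_{\Gamma\bs G}F_G^T(x)\sum_{\xi\in\Mat_n(\Z)}\phi(x^{-1}\xi x)\,dx
\]
for the integral of the first term of \eqref{arthur}. Finally, for $\lambda\ge1$
we put
\[
I^T_\lambda(\phi)=I^T\bigl(\phi(\lambda\,\cdot)\bigr),\qquad
J_\lambda(\phi)=J\bigl(\phi(\lambda\,\cdot)\bigr),\qquad
D_\lambda(\phi)=J_\lambda(\phi)-\phi(0).
\]

\section{Heat kernels}\label{sec-heat}

From now on we fix $p$ and $\tau\ncong\tau_\theta$, and write
$h_t=h_t^{\tau,p}$ and $\Delta_N=\Delta_{p,N}(\tau)$. Let $\pf$ be the tangent
space of $\widetilde X_n$ at the base point and
$\cH_t\colon G\to\End(\Lambda^p\pf^*\otimes V_\tau)$ the convolution kernel of
the heat operator on $\widetilde X_n$. Thus $h_t=\tr\cH_t$.

By Kuga's lemma, $\Delta_N=\tau(\Omega)-\Omega$ on
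$(L^2(\Gamma(N)\bs G)\otimes\Lambda^p\pf^*\otimes V_\tau)^K$, where $\Omega$ is
the Casimir element. By \cite[Lemma 4.1]{BV} and its proof there is $\delta>0$
such that $\tau(\Omega)-\pi(\Omega)\ge\delta$ for every irreducible unitary
representation $\pi$ of $G$ with
$(\pi\otimes\Lambda^p\pf^*\otimes V_\tau)^K\ne0$. Decomposing
$L^2(\Gamma(N)\bs G)$ as a direct integral, we get
\begin{equation}\label{gap}
\Delta_N\ge\delta\qquad\text{for all }N\ge3.
\end{equation}

Let $r(g)$ be the distance from $gK$ to the base point. The function $r^2$ is
smooth on $G$, and $\|g\|\ll e^{Cr(g)}$ for some $C$. The Laplacian is a direct
sum of Bochner--Laplace operators shifted by constants, so the following two
facts apply. First, for every left invariant differential operator $L$ on $G$
there are $A,c>0$ such that
\begin{equation}\label{gauss}
\|L\cH_t(g)\|\le A\,t^{-A}e^{-c\,r(g)^2/t},\qquad g\in G,\quad 0<t\le2
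\end{equation}
\cite[Proposition 2.1]{Mu}. Second, on a neighborhood of $K$ there is an
expansion
\begin{equation}\label{local}
h_t\sim t^{-d/2}e^{-r^2/4t}\sum_{i\ge0}t^ib_i,\qquad t\to0,
\end{equation}
with smooth $b_i$. If enough terms are taken, the remainder is bounded in any
given $C^k$-norm by any given power of $t$ \cite[Theorem 2.30]{BGV}. (That
theorem is applied to a compact quotient of $\widetilde X_n$. By \eqref{gauss}
the non-trivial deck transformations contribute $O(t^\infty)$ near the
diagonal.)

We now move $h_t$ to $V$. For $Y$ in $V^+=\{Y:\det(1+Y)>0\}$ put
\[
g_Y=\det(1+Y)^{-1/n}(1+Y)\in G,\qquad \rho(Y)=\tfrac14r(g_Y)^2.
\]
Fix $\beta\in C_c^\infty((\frac12,\frac32))$ with $\beta(1)=1$ and define
\begin{equation}\label{ft}
f_t(Y)=\beta\bigl(\det(1+Y)\bigr)\,h_t(g_Y),
\end{equation}
extended by zero to $V$. Note that $f_t(0)=h_t(1)$.

\begin{lem}\label{lem-heat}
For all $t>0$ we have $f_t\in\cS(V)$. Let $m\in\N$.
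\begin{enumerate}
\item There is $b>0$ such that $\|f_t\|_m\ll e^{bt}$ for $t\ge1$.
\item There are $a_0,\dots,a_l\in C_c^\infty(V^+)$ such that
\[
\Bigl\|f_t-t^{-d/2}e^{-\rho/t}\sum_{i=0}^lt^ia_i\Bigr\|_m\ll t,\qquad 0<t\le1.
\]
\end{enumerate}
\end{lem}

\begin{proof}
For a function $h$ on $G$ let $|h|_k=\max_L\sup_g\|g\|^k\|Lh(g)\|$, where $L$
runs over a basis of the left invariant operators of order at most $k$. A
constant vector field on $V$ is a combination of left invariant vector fields on
$\GL(n,\R)$ whose coefficients are entries of $(1+Y)^{-1}$. Where
$\frac12\le\det(1+Y)\le\frac32$, these entries and their derivatives grow
polynomially. Hence there is $k$ such that the operation \eqref{ft} is bounded
from $|\cdot|_k$ to $\|\cdot\|_m$, and we may argue on $G$.

By \eqref{gauss}, $|\cH_t|_k$ is finite for $t\le2$ and bounded for
$1\le t\le2$. Since volumes of balls grow at most exponentially, the integral
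$C_k=\int_G\|y\|^k\|\cH_1(y)\|\,dy$ is finite too. From
$\cH_{t+1}(g)=\int_G\cH_1(y)\cH_t(y^{-1}g)\,dy$ and
$\|g\|\le\|y\|\,\|y^{-1}g\|$ we get $|\cH_{t+1}|_k\le C_k|\cH_t|_k$. This proves
that $f_t\in\cS(V)$, as well as (1).

For (2) choose $\eta\in C_c^\infty(G)$ which equals $1$ near $K$ and is
supported where \eqref{local} holds. Then $|(1-\eta)h_t|_k\ll t$ by
\eqref{gauss}, and \eqref{local} applies to $\eta h_t$.
\end{proof}

\section{The geometric side at level $N$}\label{sec-geo}

We recall the definition of $J_{\geo}(f)$ for a function $f$ on $\SL(n,\A)$. One
forms the adelic analogue of \eqref{kT} from the kernels
\[
K_P(x)=\sum_{\gamma\in M_P(\Q)}\int_{U_P(\A)}f(x^{-1}\gamma ux)\,du,
\qquad \vol\bigl(U_P(\Q)\bs U_P(\A)\bigr)=1,
\]
and integrates it over $\SL(n,\Q)\bs\SL(n,\A)$. For large $T$ the result is a
polynomial in $T$, and $J_{\geo}(f)$ is its value at $0$. By
\cite[Theorem 7.1]{FL} this description is valid for the test functions in
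\eqref{regtrace}.

\begin{lem}\label{lem-level}
For $N\ge3$ and $t>0$ we have
\begin{equation}\label{diag}
k_G\bigl(x,f_t(N\,\cdot)\bigr)=\sum_{\gamma\in\Gamma(N)}h_t(x^{-1}\gamma x)
\end{equation}
and
\[
\Tr_{\reg}\bigl(e^{-t\Delta_N}\bigr)=\vol(X_n(N))\,J_N(f_t).
\]
\end{lem}

\begin{proof}
Take $f=h_t\otimes\mathbf 1_{K(N)}$. As $K(N)$ is normal in
$\SL(n,\widehat\Z)$, the kernels $K_P$ are right invariant under the latter
group. We have $\SL(n,\Q)\bs\SL(n,\A)/\SL(n,\widehat\Z)=\Gamma\bs G$ and
$P(\Q)\bs\SL(n,\Q)=\Gamma_P\bs\Gamma$. So it is enough to compute $K_P(x)$ for
$x\in G$.

Let $\gamma\in M_P(\Q)$ and $u\in U_P(\A_f)$. The product $\gamma u$ lies in
$K(N)$ if and only if both factors do. Hence
\[
K_P(x)=N^{-\dim\uf_P}\sum_{\gamma\in M_P\cap\Gamma(N)}
\int_{U_P}h_t(x^{-1}\gamma ux)\,du .
\]
Write $\gamma=1+N\xi$ and $\gamma u=1+N(\xi+W)$ with $\xi\in\mf_P(\Z)$ and
$W\in\uf_P$. Left multiplication by $\gamma$ is an automorphism of $\uf_P(\Z)$,
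so $du=N^{\dim\uf_P}dW$. For an arbitrary $\xi\in\mf_P(\Z)$ the number
$\det(1+N(\xi+W))=\det(1+N\xi)$ is an integer. Thus the factor $\beta$ in
\eqref{ft} selects exactly those $\xi$ for which $1+N\xi\in\Gamma(N)$. It
follows that
\[
K_P(x)=k_P\bigl(x,f_t(N\,\cdot)\bigr).
\]
The case $P=G$ is \eqref{diag}. The second assertion follows because
\[
\vol\bigl(\SL(n,\Q)\bs\SL(n,\A)\bigr)/\vol(K(N))=\vol(X_n(N)).\qedhere
\]
\end{proof}

The theorem therefore concerns the function
\begin{equation}\label{EN}
E_N(t):=\frac{\Tr_{\reg}\bigl(e^{-t\Delta_N}\bigr)}{\vol(X_n(N))}-h_t(1)
=D_N(f_t).
\end{equation}

\section{Bounds for truncated integrals}\label{sec-trunc}

We first compare $J^T$ with $I^T$. Estimates of this kind are well known
\cite{Ar2}, \cite{Ch}, \cite{FL}. We need only level one, where Arthur's
argument \cite[\S7]{Ar1} is short enough to be given in full.

\begin{prop}\label{prop-trunc}
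There is an integer $m>n^2$ such that
\[
|J^T(\phi)-I^T(\phi)|\ll e^{-T}\|\phi\|_m
\]
for all $\phi\in\cS(V)$ and $T\ge T_1$.
\end{prop}

\begin{proof}
Let $Q\subsetneq R$. By \eqref{arthur} it suffices to bound the integral of
$|k_{Q,R}(x,\phi)|$ over the set of $x=ue^Hk\in\fS_Q(T)$ with
$\sigma_Q^R(H-TZ)=1$. For such $x$ let $\mu=\alpha_{i_0}(H)$ be the largest of
the numbers $\alpha_i(H)$, $i\in I_Q\setminus I_R$. We claim that
\begin{equation}\label{support}
\alpha_i(H)>-c_0\quad(i\notin I_R),\qquad \mu>T,\qquad \|H\|\ll\mu .
\end{equation}
Put $H'=H-TZ$. By \eqref{siegelT} we have $\varpi_i(H')\le\varpi_i(H'_Q)$, with
equality for $i\in I_Q$. For $i\in I_Q\setminus I_R$ this gives
$\alpha_i(H)-T=\alpha_i(H')\ge\alpha_i(H'_Q)>0$, which proves the first two
assertions. It also shows that $\alpha_i(H'_Q)\le\mu$ for all $i$, so that
$\varpi_i(H'_Q)\le\mu\,\varpi_i(Z)$. The sequence $\varpi_i(H'_Q)$ is
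non-negative at the points of $I_R\cup\{0,n\}$ and concave between them, hence
non-negative. Thus $\|H'_Q\|\ll\mu$. The inequalities defining $\fS_Q(T)$ give
$\|H-H_Q\|\ll T$, and \eqref{support} follows.

Since $k_{Q,R}$ is left $U_R$-invariant, we may replace $u$ by its block
diagonal part in $M_R$. By \eqref{support} we then have $x=e^Hy$ with $y$ in a
fixed compact set. Write $\phi^x(Y)=\phi(x^{-1}Yx)$, and let a hat denote the
partial Fourier transform in the matrix entries belonging to $\uf_Q$. For
$P\supset Q$ we have $\uf_Q=(\mf_P\cap\uf_Q)\oplus\uf_P$, and Poisson summation
on the first summand gives
\[
k_P(x,\phi)=\sum_{\xi\in\mf_P(\Z)}\widehat{\phi^x}(\xi).
\]
Call $\xi$ \emph{crossing} if $\xi_{ij}\ne0$ or $\xi_{ji}\ne0$ for some
$i\le i_0<j$. The contributions of all other $\xi$ to $k_{Q,R}$ cancel in pairs,
as one sees by adding $i_0$ to $I_P$ or removing it.

In what follows $C$ denotes constants which depend only on $n$. A change of
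variables gives $|\widehat{\phi^x}(\xi)|\le e^{C\mu}|\widehat{\phi^y}(\xi')|$,
where $\xi'_{ij}=e^{H_i-H_j}\xi_{ij}$ for the entries of $\uf_Q$ and
$\xi'_{ij}=e^{H_j-H_i}\xi_{ij}$ for the remaining ones. In particular
$\|\xi'\|\ge e^{-C\mu}\|\xi\|$. If $i\le i_0<j$ and $i,j$ lie in one block of
$R$, then both $\xi_{ij}$ and $\xi_{ji}$ are multiplied by
$e^{H_i-H_j}\ge e^{\mu-nc_0}$. So $\|\xi'\|\gg e^\mu$ for every crossing
$\xi\in\mf_R(\Z)$. Given $B>0$, there is $m$ such that
$|\widehat{\phi^y}(\xi')|\ll\|\phi\|_m\|\xi'\|^{-B-n^2-1}$. Therefore
\[
|k_{Q,R}(x,\phi)|\ll\|\phi\|_m\,e^{(C-B)\mu}\sum_{\xi\ne0}\|\xi\|^{-n^2-1}
\ll\|\phi\|_m\,e^{(C-B)\mu}.
\]
By \eqref{support} we can fix $B$ so large that
$e^{(C-B)\mu}e^{-2\sum_i\varpi_i(H)}\le e^{-T-\|H\|}$. Integration over
$\omega\times\af\times K$ finishes the proof.
\end{proof}

We keep this $m$ for the rest of the paper. A polynomial $q$ of degree less than
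$n$ satisfies $\sum_{j=0}^n(-1)^j\binom njq(jT)=0$. Moreover
$\|\phi(\lambda\,\cdot)\|_m\le\lambda^m\|\phi\|_m$. Hence Proposition
\ref{prop-trunc} implies
\begin{equation}\label{interpol}
J_\lambda(\phi)=\sum_{j=1}^n(-1)^{j-1}\binom nj I_\lambda^{jT}(\phi)
+O\bigl(\lambda^me^{-T}\|\phi\|_m\bigr),\qquad T\ge T_1,\quad\lambda\ge1.
\end{equation}

\begin{lem}\label{lem-ray}
For $\phi\in\cS(V)$, $T\ge T_1$ and $\lambda\ge1$ we have
\[
|I^T_\lambda(\phi)-\phi(0)|\ll\bigl(e^{-T}+\lambda^{-1}T^{n-1}\bigr)\|\phi\|_m .
\]
\end{lem}

\begin{proof}
For $T_1\le T\le2T_1$ we have $|I^T(\phi)|\ll\|\phi\|_m$, because $\fS_G(2T_1)$
is relatively compact and $m>n^2$. By Proposition \ref{prop-trunc} the
polynomial $J^T(\phi)$ obeys the same bound on this interval, and hence so do
its coefficients. A second application of the proposition gives
\[
|I^T(\phi)|\ll T^{n-1}\|\phi\|_m,\qquad T\ge T_1.
\]
Let $\psi(Y)=(1+\|Y\|^2)^{-m/2}$. The Schwartz functions
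$\psi(Y)e^{-\|Y\|^2/j}$, $j\in\N$, are bounded in the norm $\|\cdot\|_m$. By
monotone convergence, $I^T(\psi)\ll T^{n-1}$.

Put $\ell=\lfloor\lambda\rfloor$. Since $\psi$ decreases along rays,
\[
\sum_{j\ge1}\psi(\lambda jY)\le\sum_{j\ge1}\psi(\ell jY)
\le\frac1\ell\sum_{j\ge1}\psi(jY).
\]
Take $Y=x^{-1}\xi x$ and sum over the primitive elements $\xi$ of $\Mat_n(\Z)$.
As $|\phi|\le\|\phi\|_m\psi$, we find that the terms with $\xi\ne0$ contribute
at most $\ell^{-1}\|\phi\|_mI^T(\psi)\ll\lambda^{-1}T^{n-1}\|\phi\|_m$ to
$I_\lambda^T(\phi)$.

The term $\xi=0$ is $\phi(0)\int_{\Gamma\bs G}F_G^T$. On
$\fS_G\setminus\fS_G(T)$ all $\varpi_i(H)$ are bounded below and one of them
exceeds $T/2$. The formula for the Haar measure gives
$1-\int_{\Gamma\bs G}F_G^T\ll e^{-T}$.
\end{proof}

\begin{cor}\label{cor-dilate}
For $\phi\in\cS(V)$ and $\lambda\ge1$ we have
$|D_\lambda(\phi)|\ll\lambda^{-1/2}\|\phi\|_m$.
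\end{cor}

\begin{proof}
Take $T=T_1+(m+1)\log\lambda$ in \eqref{interpol} and apply Lemma \ref{lem-ray}
to each term. The coefficients in \eqref{interpol} have sum $1$.
\end{proof}

\section{Large time estimates}\label{sec-large}

\begin{prop}\label{prop-large}
For $N\ge3$ and $t\ge1$ we have $|J_N(f_t)|\ll t^{n-1}e^{-\delta t}$.
\end{prop}

\begin{proof}
Let $\cK_t(x,y)$ be the kernel of $e^{-t\Delta_N}$. The function \eqref{diag} is
$\tr\cK_t(x,x)$. Let $(e_i)$ be an orthonormal basis of the fiber at $x$ and put
$v_i=\cK_{1/2}(\cdot,x)e_i$. The semigroup property gives
$\tr\cK_t(x,x)=\sum_i\|e^{-(t-1)\Delta_N/2}v_i\|_{L^2}^2$. By \eqref{gap},
\[
0\le\tr\cK_t(x,x)\le e^{-\delta(t-1)}\tr\cK_1(x,x).
\]
We integrate this against $F_G^T$ and apply Lemma \ref{lem-ray} to $f_1$. For
all $T\ge T_1$ we obtain
\[
0\le I_N^T(f_t)\le e^{-\delta(t-1)}I_N^T(f_1)
\ll e^{-\delta t}\bigl(1+N^{-1}T^{n-1}\bigr).
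\]
Now \eqref{interpol} and Lemma \ref{lem-heat}(1) yield
\[
|J_N(f_t)|\ll e^{-\delta t}\bigl(1+N^{-1}T^{n-1}\bigr)+N^me^{bt-T}.
\]
Choose $T=T_1+m\log N+(b+\delta)t$. The last term is then at most
$e^{-\delta t}$. Since $T\ll t\log N$, we also have $N^{-1}T^{n-1}\ll t^{n-1}$.
\end{proof}

\begin{cor}\label{cor-large}
There is $\varepsilon>0$ such that
$\int_1^\infty|E_N(t)|\,t^{-1}dt\ll N^{-\varepsilon}$.
\end{cor}

\begin{proof}
Let $t\ge1$. Corollary \ref{cor-dilate} and Lemma \ref{lem-heat}(1) give
$|E_N(t)|\ll N^{-1/2}e^{bt}$. In particular $h_t(1)=\lim_NJ_N(f_t)$, so $h_t(1)$
also satisfies the bound of Proposition \ref{prop-large}. Hence
$|E_N(t)|\ll e^{-\delta t/2}$. We use the first estimate for $t\le(\log N)/(4b)$
and the second for larger $t$. The integral is then
$O(N^{-1/4}+N^{-\delta/(8b)})$.
\end{proof}

\section{Small time estimates}\label{sec-small}

As $t\to0$, the function $f_t$ concentrates along the zero set of $\rho$, which
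contains $K-1$. For large $N$, however, only the values on the cone
$\cN\subset V^+$ of nilpotent matrices matter. This allows us to pass to a
function which concentrates at the origin.

\begin{lem}\label{lem-scale}
There are $N_0\ge3$ and $\phi_0,\dots,\phi_d\in\cS(V)$ such that
\[
E_N(t)=\sum_{k=0}^dt^{-k/2}D_{N/\sqrt t}(\phi_k)+O\bigl(N^{-1/2}t^{1/2}\bigr)
\]
for all $N\ge N_0$ and $0<t\le1$.
\end{lem}

\begin{proof}
Let $f_t^{(1)}=t^{-d/2}e^{-\rho/t}\sum_it^ia_i$ be the function in Lemma
\ref{lem-heat}(2), and let $\Sigma$ be the union of the supports of the $a_i$.
By Corollary \ref{cor-dilate},
\[
E_N(t)=D_N\bigl(f_t^{(1)}\bigr)+O\bigl(N^{-1/2}t\bigr).
\]

We modify $\rho$ outside $\cN$. To second order at $0$, $\rho(Y)$ is a positive
multiple of the squared norm of the trace free symmetric part of $Y$. Thus for
some $\kappa>0$
\[
\rho(Y)=\kappa\Bigl(\|Y\|^2+\tr(Y^2)-\tfrac2n(\tr Y)^2\Bigr)+O(\|Y\|^3).
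\]
Put $\tilde\rho(Y)=\rho(Y)-\kappa\tr(Y^2)+\frac{2\kappa}n(\tr Y)^2$. Then
$\tilde\rho(Y)=\kappa\|Y\|^2+O(\|Y\|^3)$, and $\tilde\rho=\rho$ on $\cN$. The
identity is the only unipotent element of $K$, so $\tilde\rho>0$ on
$\cN\setminus\{0\}$. Hence $\{\tilde\rho>0\}\cup\{0\}$ is an open neighborhood
of $\cN$ in $V^+$. Choose a smooth function $\chi$ with compact support in this
neighborhood and with $\chi=1$ on $\cN\cap\Sigma$. On its support we have
$\tilde\rho(Y)\ge c\|Y\|^2$ for some $c>0$. The function
\[
f_t^{(2)}=t^{-d/2}e^{-\tilde\rho/t}\,\chi\sum_it^ia_i
\]
is supported in $\Sigma$ and agrees with $f_t^{(1)}$ on $\cN$.

By \eqref{kP}, $D_N(\phi)$ depends only on the values of $\phi$ at points of the
form $Y=Nx^{-1}(\xi+W)x$. At such a point $\tr(Y^j)=N^j\tr(\xi^j)\in N\Z$ for
all $j\ge1$. Choose an integer $N_0\ge3$ which exceeds $|\tr(Y^j)|$ for all
$Y\in\Sigma$ and $1\le j\le n$. If $N\ge N_0$, those of the above points which
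lie in $\Sigma$ are nilpotent. Therefore $D_N(f_t^{(1)})=D_N(f_t^{(2)})$.

Since $\tilde\rho$ vanishes to second order at $0$, we can write
$\tilde\rho(Y)=B_Y(Y)$ with a quadratic form $B_Y$ depending smoothly on
$Y\in V^+$. Then $f_t^{(2)}(Y)=t^{-d/2}\Phi(\sqrt t,Y/\sqrt t)$, where
\[
\Phi(z,Y)=e^{-B_{zY}(Y)}\chi(zY)\sum_iz^{2i}a_i(zY)
\]
is smooth on $[0,1]\times V$. For $zY\in\supp\chi$ we have
$B_{zY}(Y)\ge c\|Y\|^2$. So every derivative of $\Phi$ in $(z,Y)$ is bounded,
uniformly in $z$, by $e^{-c\|Y\|^2}$ times a polynomial in $\|Y\|$. Taylor's
formula in $z$ provides $\phi_0,\dots,\phi_d\in\cS(V)$ with
\[
\Bigl\|z^{-d}\Phi(z,\cdot)-\sum_{k=0}^dz^{-k}\phi_k\Bigr\|_m\ll z,
\qquad0<z\le1.
\]
For $z=\sqrt t$ we have $D_N(f_t^{(2)})=D_{N/z}(z^{-d}\Phi(z,\cdot))$, and the
lemma follows from Corollary \ref{cor-dilate}.
\end{proof}

\begin{prop}\label{prop-small}
There are polynomials $q_{jk}$, independent of $N$ and $t$, such that
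\[
E_N(t)=\sum_{0\le j<k\le d}N^{j-k}\,t^{-j/2}\,
q_{jk}\bigl(\log N-\tfrac12\log t\bigr)+O\bigl(N^{-1/2}t^{1/4}\bigr)
\]
for all $N\ge N_0+d$ and $0<t\le1$.
\end{prop}

\begin{proof}
Put $u_k(\lambda)=\lambda^kD_\lambda(\phi_k)$. Lemma \ref{lem-scale} says that
\begin{equation}\label{poly-in-N}
E_N(t)=\sum_{k=0}^dN^{-k}u_k\bigl(N/\sqrt t\bigr)+O\bigl(N^{-1/2}t^{1/2}\bigr).
\end{equation}
Let $\lambda\ge N_0+d$. We use \eqref{poly-in-N} at the $d+1$ fixed levels
$N_i=N_0+i$, with $t=N_i^2/\lambda^2$:
\begin{equation}\label{vandermonde}
\sum_{k=0}^dN_i^{-k}u_k(\lambda)=E_{N_i}\bigl(N_i^2/\lambda^2\bigr)
+O(\lambda^{-1}),\qquad i=0,\dots,d.
\end{equation}
By \eqref{fixed-level} and by \eqref{local} at $g=1$, each right hand side is,
up to $O(\lambda^{-1/2})$, a finite linear combination of functions
$\lambda^j(\log\lambda)^a$ with integers $0\le j\le d$ and $a\ge0$. The matrix
$(N_i^{-k})$ is an invertible Vandermonde matrix and does not depend on
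$\lambda$. Solving \eqref{vandermonde}, we get polynomials $q_{jk}$ with
\begin{equation}\label{uk}
u_k(\lambda)=\sum_{j=0}^d\lambda^jq_{jk}(\log\lambda)+O(\lambda^{-1/2}),
\qquad\lambda\ge N_0+d.
\end{equation}
On the other hand, $u_k(\lambda)=O(\lambda^{k-1/2})$ by Corollary
\ref{cor-dilate}. This forces $q_{jk}=0$ for $j\ge k$. It remains to insert
\eqref{uk} into \eqref{poly-in-N}.
\end{proof}

\section{Proof of the main result}\label{sec-proof}

Consider the linear functional
\[
\cM(E)=\FP_{s=0}\left(\frac1{s\Gamma(s)}\int_0^1E(t)\,t^{s-1}dt\right),
\]
where the integral is continued meromorphically from large
$\operatorname{Re}(s)$. The function $1/(s\Gamma(s))$ is entire and equals $1$
at $s=0$. So if $E(t)=O(t^{1/4})$, then $\cM(E)=\int_0^1E(t)\,t^{-1}dt$. In
particular, the remainder in Proposition \ref{prop-small} contributes
$O(N^{-1/2})$ to $\cM(E_N)$. The sum in that proposition is a linear combination
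of finitely many fixed functions $t^{-j/2}(\log t)^a$. Because $j<k$, its
coefficients are $O(N^{-1/2})$. Hence $\cM(E_N)=O(N^{-1/2})$. With Corollary
\ref{cor-large} we obtain, for some $\varepsilon>0$,
\[
\FP_{s=0}\left(\frac1{s\Gamma(s)}\int_0^\infty E_N(t)\,t^{s-1}dt\right)
=\cM(E_N)+\int_1^\infty E_N(t)\,\frac{dt}t=O(N^{-\varepsilon}).
\]
Multiply by $\frac12(-1)^pp$ and sum over $p$. By \eqref{torsion} and
\eqref{EN}, the result is
\[
\frac{\log T_{X_n(N)}(\tau)}{\vol(X_n(N))}-t^{(2)}_{\widetilde X_n}(\tau)
=O(N^{-\varepsilon}).
\]

The last assertion of Theorem \ref{theo-main} concerns only the symmetric space.
As in \cite{MM2}, it is a case of \cite[Proposition 5.2]{BV}. That proposition
states that $t^{(2)}_{\widetilde X_n}(\tau)=0$ unless $\rk_\C G-\rk_\C K=1$, and
that in the remaining case $(-1)^{(d-1)/2}\,t^{(2)}_{\widetilde X_n}(\tau)>0$.
Here the difference of the ranks is $n-1-\lfloor n/2\rfloor$. It is at least $2$
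for $n>4$. For $n=3,4$ it equals $1$, and $d=5,9$ respectively, so the sign is
positive. This proves Theorem \ref{theo-main}.\qed

\end{document}
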